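\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Campedelli surfaces from two ruled surfaces]{Simply connected Campedelli surfaces with an involution \\ from two elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of H.~Park, D.~Shin and G.~Urz\'ua: there is a simply connected numerical Campedelli surface with an involution whose quotient resolves to a simply connected numerical Godeaux surface. We glue two smooth elliptic ruled surfaces along the curve $y^2=x^6-27$ and smooth their union, keeping an extension of the hyperelliptic involution. Simple connectedness and unobstructedness are both read off from the Gram matrix of two holomorphic differentials on the curve.
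\end{abstract}

\maketitle

\section{Introduction}

Simply connected surfaces of general type with $p_g=0$ are hard to construct, and it is harder still to construct them with a prescribed automorphism. This paper deals with \emph{numerical Campedelli surfaces} and \emph{numerical Godeaux surfaces}, the minimal complex surfaces of general type with $p_g=0$ and with $K^2=2$ and $K^2=1$ respectively.

The two classes are linked by involutions with four fixed points; cf.~Calabri--Mendes Lopes--Pardini~\cite{CMP}. Barlow~\cite{Barlow} obtained the first simply connected numerical Godeaux surface from such an involution on a numerical Campedelli surface with $\pi_1=\ZZ/5\ZZ$. Y.~Lee and J.~Park~\cite{LP} found the first simply connected numerical Campedelli surfaces. H.~Park, D.~Shin and G.~Urz\'ua~\cite{PSU} then proved the following result, of which we give a new proof.

\begin{maintheorem}[Corollary~\ref{cor:main}]
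There exist a simply connected minimal complex surface $X$ of general type with $p_g(X)=0$, $K_X^2=2$ and an involution $\sigma$ of $X$ for which the minimal resolution $S$ of $Y=X/\sigma$ is a simply connected minimal surface of general type with $p_g(S)=0$, $K_S^2=1$.
\end{maintheorem}

The proof in \cite{PSU} blows up the plane sixteen times, starting from a special pencil of cubics, and contracts two chains of curves to singularities of class $T$. It needs a computation with discrepancies, a vanishing theorem for logarithmic tangent sheaves based on an extension of a result of Burns and Wahl, a $\mathbb{Q}$-Gorenstein smoothing which carries along a $2$-divisible divisor, and a second rational model for the double cover. Examples can also be extracted from the recent work of Szab\'o~\cite[\S6]{Szabo} on Godeaux surfaces with eight $(-2)$-curves, which relies on computer calculations of vanishing cycles.

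We construct $X$ directly, as a smoothing of two smooth ruled surfaces meeting transversally along one smooth curve. The curve $C$ has genus two and has maps of degrees $4$ and $2$ to elliptic curves $E_1$ and $E_2$. We embed $C$ in a ruled surface $V_i$ over each $E_i$, so that the hyperelliptic involution extends with isolated fixed points; Propositions~\ref{prop:V1} and~\ref{prop:V2}. Then we smooth $V_1\cup_C V_2$ together with its involution; Theorem~\ref{thm:smoothing}. The two main points both come from the Gram matrix of the differentials pulled back from $E_1$ and $E_2$. Its determinant shows that $X$ is simply connected, and the obstruction space vanishes because its off-diagonal entry is not zero. No singularities of class $T$ and no results of \cite{PSU} or \cite{LP} are used, and all computations can be done by hand.

The closest earlier construction is due to Franciosi, Pardini and Rollenske~\cite{FPR,FPR2}. They use genus two curves with elliptic quotients of degrees $3$ and $2$ to build non-normal stable Godeaux surfaces and to compute their fundamental groups. Fantechi, Franciosi and Pardini~\cite{FFP} smoothed those surfaces, and their vanishing theorem also comes down to the relative position of elliptic differentials. Ours is an equivariant analogue with degrees $4$ and $2$. Killing fundamental groups by a sum along a surface of genus two is a familiar device in symplectic topology \cite{AP,BK}. Genus two curves on products of elliptic curves go back to Hayashida--Nishi~\cite{HN}, and the surface $V_1$ was suggested by the description of quadruple covers by conics in Casnati--Ekedahl~\cite{CE}.

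\subsection*{Notations}

We work with complex analytic spaces. Numerical equivalence is written $\equiv$. We put $\TT_Z=\mathcal{H}om(\Omega^1_Z,\OO_Z)$ and $\TT^1_Z=\mathcal{E}xt^1(\Omega^1_Z,\OO_Z)$. Standard facts on surfaces are taken from \cite{BHPV}.

\section{Two elliptic ruled surfaces with an involution}
\label{sec:ruled}

In this section we construct the curve $C$ and the ruled surfaces $V_1$, $V_2$ containing it. We write $F_i$ for a fiber of $V_i\to E_i$ and $L_i=K_{V_i}+C$.

\subsection{A curve $C$ of genus two}

Let $C$ be the smooth projective curve $y^2=x^6-27$, and let $\iota(x,y)=(x,-y)$. The polynomials
\[
Q=x^2-3,\qquad R=2x^2+3x+3,\qquad P=R+3x
\]
satisfy $R^4-18QR^2-27Q^2=4P^2(x^4+3x^2+9)$. With $g(t)=t(1-18t-27t^2)$ this reads
\begin{equation}\label{eq:identity}
g(Q/R^2)=4P^2(x^6-27)/R^6 .
\end{equation}
So we have a map of degree $4$ to the elliptic curve $E_1: s^2=g(t)$,
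\[
f_1\colon C\to E_1,\qquad (t,s)=(Q/R^2,\ 2Py/R^3).
\]

Next let $b=(3+\sqrt{-3})/2$, so that $|b|^2=3$ and $b^6=-27$. The involution $\tau(x,y)=(b^2/x,\ b^3y/x^3)$ of $C$ commutes with $\iota$. It fixes only the two points with $x=b$, which are not Weierstrass points. So we have a map of degree $2$ to an elliptic curve,
\[
f_2\colon C\to E_2=C/\tau .
\]

Since $Q'R-2QR'=-2(x-3)P$ and $\tau^*(x\,dx/y)=-b\,dx/y$, suitable holomorphic $1$-forms on $E_1$ and $E_2$ pull back to
\[
\omega_1=(x-3)\,dx/y\qquad\text{and}\qquad \omega_2=(x-b)\,dx/y .
\]
We equip $H^0(K_C)$ with the Hermitian product $\langle\omega,\eta\rangle=\frac{\sqrt{-1}}{2}\int_C\omega\wedge\overline{\eta}$.

\begin{lemma}\label{lem:gram}
We have $\langle\omega_1,\omega_2\rangle\neq0$, and the map
\[
(f_{1*},f_{2*})\colon H_1(C,\ZZ)\to H_1(E_1,\ZZ)\oplus H_1(E_2,\ZZ)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Automorphisms of $C$ preserve the Hermitian product. The automorphism $(x,y)\mapsto(-x,y)$ shows that $dx/y$ and $x\,dx/y$ are orthogonal. If $\nu=\|dx/y\|^2$, then $\tau$ shows that $\|x\,dx/y\|^2=3\nu$. The Gram matrix of $\omega_1,\omega_2$ is therefore
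\begin{equation}\label{eq:gram}
G=\nu\begin{pmatrix}12&3+3\overline{b}\\ 3+3b&6\end{pmatrix},\qquad \det G=(72-63)\nu^2=9\nu^2 .
\end{equation}

Integrating $(\omega_1,\omega_2)$ identifies the map in question with an inclusion of period lattices $\Lambda\subset\Lambda_1\times\Lambda_2$ in $\CC^2$, where $E_i=\CC/\Lambda_i$. The covolume of $\Lambda$ is $\det G$. Indeed, for a normalized basis of $H^0(K_C)$ both numbers equal the determinant of the imaginary part of the period matrix, by Riemann's bilinear relations, and a change of basis $A$ multiplies both by $|\det A|^2$. The covolume of $\Lambda_i$ is $\|\omega_i\|^2/\deg f_i=3\nu$ for $i=1,2$. Hence $\Lambda$ has index $9\nu^2/(3\nu)^2=1$.
\end{proof}

\subsection{A conic bundle $V_1$}

\begin{proposition}\label{prop:V1}
There is a smooth projective surface $V_1\supset C$ with a ruling $V_1\to E_1$ extending $f_1$, such that:
\begin{enumerate}[(a)]
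\item $\iota$ extends to an involution of $V_1$ with finitely many fixed points;
\item there are exactly two singular fibers, each a pair of $(-1)$-curves meeting transversally;
\item $2K_{V_1}+C\equiv F_1$, $C^2=0$, and $L_1$ is nef with $L_1^2=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the plane with affine coordinates $(x,r)$, let $\Gamma\subset\PP^2$ be the smooth conic $r=R(x)$. We identify it with the $x$-line $C/\iota$. Consider the conics
\[
\Gamma_t:\quad (1-3t)\bigl(tr^2-Q(x)\bigr)=12t\bigl(r-R(x)\bigr).
\]
For $t\neq1/3$, the conic $\Gamma_t$ cuts out on $\Gamma$ the fiber of $Q/R^2$ over $t$. Its homogeneous equation is
\begin{equation}\label{eq:conic}
t(1-3t)r^2-12t\,rw+(27t-1)x^2+36t\,xw+(27t+3)w^2=0,
\end{equation}
and this quadratic form has determinant $3(15t-1)g(t)$.

At the three roots of $g$ the conic is a pair of lines whose vertex lies on $\Gamma$. For $t=0$ the vertex is the point $x=\infty$ of $\Gamma$. For $t=(-3\pm2\sqrt3)/9$ it is the point $x=-(3\pm\sqrt3)/2$, $r=-3x$, and these values of $x$ are the roots of $P=R+3x$. By \eqref{eq:identity}, the function $g(Q/R^2)$ on $\Gamma$ has double zeros at these three vertices, simple zeros at the six branch points of $C\to\Gamma$, and no other zeros. Hence each of the six lines meets $\Gamma$ transversally, at the vertex and at one branch point.

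Let $E_1^\circ$ be $E_1$ minus the four fixed points of $s\mapsto -s$, and let $W\subset E_1^\circ\times\PP^2$ be the surface \eqref{eq:conic}, with the involution $s\mapsto-s$. On $E_1^\circ$ the determinant vanishes only at the two points with $t=1/15$, and it vanishes simply. So $W$ is smooth and has two singular fibers, both line pairs. The map $f_1^{-1}(E_1^\circ)\to W$ given by $f_1$ and $C\to\Gamma$ is equivariant. It is an embedding, because $f_1(p)\neq f_1(\iota p)$ for all $p$ in its domain. Near the singular fibers its image is cut out by the equation of $\Gamma$, so it has intersection number $2$ with each of their components.

We now fill in the four missing fibers by smooth conics. Each time $z$ is a local coordinate on $E_1$, which the involution sends to $-z$.

\emph{Over a root $t_0$ of $g$}, take $z^2=t-t_0$. The determinant has a simple zero in $t$, so \eqref{eq:conic} becomes $\alpha\beta=z^2\gamma^2$ in suitable linear coordinates depending holomorphically on $t$. Put $\gamma'=z\gamma$ and extend $W$ by $\alpha\beta=\gamma'^2$. The involution acts on the new fiber by $\gamma'\mapsto-\gamma'$. The two Weierstrass points over $t_0$ go to the fixed points $(1:0:0)$ and $(0:1:0)$. At the two points of $C$ over the vertex, $\alpha/\gamma$, $\beta/\gamma$ and $z$ all vanish to order exactly one. So these two points go to points with $\alpha\beta\gamma'\neq0$, which are exchanged by the involution and hence distinct.

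\emph{Over $t=\infty$}, take $z^2=1/t$, put $r=zr'$ and divide \eqref{eq:conic} by $t$. The new fiber is the smooth conic $r'^2=9x^2+12xw+9w^2$, and the involution acts on it by $r'\mapsto-r'$. On $C$ we have $r'^2=tR^2=Q$. So $C$ meets this fiber at the four distinct points $R(x)=0$, $r'=\pm\sqrt{Q(x)}$.

Call the resulting surface $V_1$. Each new fiber contains four distinct points of the image of $C$. Since $\deg f_1=4$, the map $C\to V_1$ is injective and immersive there too, so it is an embedding. The involution is nontrivial on its four invariant fibers, which gives (a), and (b) holds by construction. In particular $V_1$ is a $\PP^1$-bundle over $E_1$ blown up at two points, so it is projective, and $K=K_{V_1}$ satisfies $K^2=-2$.

The divisor $2K+C$ has degree zero on every component of every fiber, so $2K+C\equiv kF_1$ for some $k$. Adjunction gives $2=L_1C=(kF_1-K)(kF_1-2K)=6k-4$, so $k=1$. Then $C^2=(F_1-2K)^2=0$ and $L_1^2=(F_1-K)^2=2$. Finally $2L_1\equiv C+F_1$ is nef.
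\end{proof}

\subsection{A $\PP^1$-bundle $V_2$}

\begin{proposition}\label{prop:V2}
There is a $\PP^1$-bundle $V_2\to E_2$ containing $C$ and extending $f_2$, such that:
\begin{enumerate}[(a)]
\item $\iota$ extends to an involution of $V_2$ with finitely many fixed points;
\item $L_2$ is the pull-back of a divisor $\ell$ of degree one on $E_2$, and $C^2=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Weierstrass points form three $\tau$-orbits $\{p_j,\tau p_j\}$. Let $M=\OO_C(p_1+p_2+p_3)$ and $V_2=\PP(f_{2*}M)$. The surjection $f_2^*f_{2*}M\to M$ embeds $C$ in $V_2$. The natural action of $\iota$ on $M$ induces an involution of $V_2$, which covers a nontrivial involution of $E_2$.

Over a fixed point in $E_2$ lie two distinct points $p$ and $\tau p$, since $\iota$ and $\tau$ have no common fixed point. The fiber of $f_{2*}M$ there is $M_p\oplus M_{\tau p}$. Either $\iota$ exchanges the two summands, or the points are $p_j$ and $\tau p_j$ and $\iota$ acts on the summands by $-1$ and $1$. In both cases it acts nontrivially on the fiber of $V_2$. This proves (a).

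The divisor $L_2$ has degree zero on the fibers, so it is the pull-back of a divisor $\ell$. From $L_2C=2$ we get $\deg\ell=1$, and then $C^2=(F_2-K_{V_2})^2=4$.
\end{proof}

\section{Numerical Campedelli surfaces with an involution}
\label{sec:campedelli}

Let $X_0=V_1\cup_CV_2$ be obtained by gluing $V_1$ and $V_2$ along $C$. Near a point of $C$ it is the hypersurface $uv=0$ in $\CC^3$ with coordinates $(u,v,\zeta)$. Its dualizing sheaf $\OO(K_{X_0})$ is invertible and restricts to $\OO(L_i)$ on $V_i$. The two involutions glue to an involution $\sigma$ of $X_0$ with finitely many fixed points. The following vanishing is proved in Section~\ref{sec:obstruction}.

\begin{theorem}\label{thm:vanishing}
$H^0(X_0,\TT_{X_0})=0$ and $H^2(X_0,\TT_{X_0})=0$.
\end{theorem}

We use three classical facts about a union $Z=Z_1\cup_DZ_2$ of two smooth compact surfaces meeting transversally along a smooth curve $D$.

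\begin{enumerate}[(F1)]
\item $Z$ has a semiuniversal deformation with tangent space $\Ext^1(\Omega_Z^1,\OO_Z)$, and its base is smooth if $\Ext^2(\Omega^1_Z,\OO_Z)=0$. If $H^0(\TT_Z)=0$, this deformation is universal and has no nontrivial automorphisms, so the automorphism group of $Z$ acts on it \cite{Grauert,Palamodov}.

\item $\TT^1_Z$ is the line bundle $N_{D/Z_1}\otimes N_{D/Z_2}$ on $D$, and $\mathcal{E}xt^2(\Omega^1_Z,\OO_Z)=0$ \cite[\S2]{Friedman}. A deformation over a disk with coordinate $\eps$ has local equations $uv=\eps h(\zeta,\eps)$ along $D$, where $h(\zeta,0)$ represents the induced section of $\TT^1_Z$.

\item If a deformation of $Z$ over a disk has smooth total space, then a nearby fiber is obtained topologically by removing an open tubular neighborhood of $D$ from each $Z_i$ and identifying the two boundaries as circle bundles over $D$ \cite{Clemens,Persson}.
\end{enumerate}

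\begin{theorem}\label{thm:smoothing}
There is a deformation $\mathcal{X}\to\Delta$ of $X_0$ over a disk such that $\sigma$ extends to an involution of $\mathcal{X}$ preserving every fiber. Its local equation is $uv=\eps\zeta$ at four points of $C$, and $uv=\eps$ at all other points of $C$.
\end{theorem}

\begin{proof}
The line bundle $\TT^1_{X_0}$ on $C$ has degree $0+4=4$, so $H^1(\TT^1_{X_0})=0$. By Theorem~\ref{thm:vanishing} and the local-to-global spectral sequence, $\Ext^2(\Omega^1_{X_0},\OO_{X_0})=0$ and the map
\[
\Ext^1(\Omega^1_{X_0},\OO_{X_0})\to H^0(\TT^1_{X_0})
\]
is surjective. By (F1), $X_0$ has a universal deformation over a smooth germ, and $\sigma$ acts on it.

A Weierstrass point of $C$ is an isolated fixed point on both $V_1$ and $V_2$, so there $\sigma$ has the form $(u,v,\zeta)\mapsto(-u,-v,-\zeta)$. This preserves the deformation $uv=\eps$, so $\sigma$ acts trivially on the fiber of $\TT^1_{X_0}$. Hence $\TT^1_{X_0}$ is equivariantly the pull-back of $\OO(2)$ from $C/\iota=\PP^1$, and it has an invariant section with four simple zeros.

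Lift this section to $\Ext^1$ and average to get an invariant lift. The action of $\sigma$ on the base can be linearized, so the lift is tangent to a pointwise fixed disk $\Delta$. By (F2), the family over $\Delta$ has the stated local equations.
\end{proof}

From now on $X$ is the fiber over a sufficiently small $\eps\neq0$. By the local equations it is a smooth compact surface.

\begin{proposition}\label{prop:pi1}
$X$ is connected and simply connected.
\end{proposition}

\begin{proof}
Blow up $\mathcal{X}$ along $V_2$, locally $u=\eps=0$. This is a small resolution of the four nodes $uv=\eps\zeta$ and an isomorphism elsewhere. The new central fiber is $V_1\cup_CV_2'$, where $V_2'$ is the blow-up of $V_2$ at four points of $C$. By (F3), $X=U_1\cup_NU_2$, where $U_1\subset V_1$ and $U_2\subset V_2'$ are complements of tubular neighborhoods of $C$, and $N$ is a circle bundle over $C$.

A fiber $\mu$ of $N$ bounds a disk in $U_2$, because an exceptional curve of $V_2'$ meets $C$ transversally at one point. The quotients of $\pi_1(U_1)$, $\pi_1(N)$, $\pi_1(U_2)$ by the normal closure of $\mu$ are $\pi_1(V_1)=\pi_1(E_1)$, $\pi_1(C)$, $\pi_1(V'_2)=\pi_1(E_2)$. So by van Kampen's theorem $\pi_1(X)$ is the pushout of
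\begin{equation}\label{eq:pushout}
\pi_1(E_1)\xleftarrow{\ f_{1*}\ }\pi_1(C)\xrightarrow{\ f_{2*}\ }\pi_1(E_2).
\end{equation}
By Lemma~\ref{lem:gram}, each element of $\pi_1(E_1)$ comes from a loop on $C$ which is trivial in $E_2$, and likewise with the indices exchanged. Hence the pushout is trivial.
\end{proof}

\begin{proposition}\label{prop:invariants}
$X$ is a minimal surface of general type with $p_g=0$ and $K_X^2=2$.
\end{proposition}

\begin{proof}
By flatness,
\[
K_X^2=L_1^2+L_2^2=2,\qquad \chi(\OO_X)=\chi(\OO_{V_1})+\chi(\OO_{V_2})-\chi(\OO_C)=1 .
\]
A compact surface with $K^2>0$ is projective \cite[IV.6]{BHPV}. Proposition~\ref{prop:pi1} gives $q=0$, so $p_g=0$.

Consider the exact sequence
\[
0\to\OO_{X_0}(-K_{X_0})\to\OO_{V_1}(-L_1)\oplus\OO_{V_2}(-L_2)\to\OO_C(-K_C)\to0 .
\]
The middle and right terms have no nonzero sections. Since $L_1$ is nef and big, $H^1(-L_1)=0$ by Ramanujam's vanishing theorem. The map from $H^1(-L_2)=H^1(E_2,-\ell)$ to $H^1(-K_C)=H^1(C,-f_2^*\ell)$ is $f_2^*$, which is injective because the trace splits it. Thus $H^0(-K_{X_0})=H^1(-K_{X_0})=0$, and the same holds on $X$ by semicontinuity. Serre duality and Riemann--Roch now give $h^0(2K_X)=K_X^2+1=3$.

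So $X$ has nonnegative Kodaira dimension. Its minimal model $X_{\min}$ has $K_{X_{\min}}^2\ge2$ and is therefore of general type. The plurigenus formula \cite[VII.5]{BHPV} gives $3=h^0(2K_{X_{\min}})=K_{X_{\min}}^2+1$. Hence $K_{X_{\min}}^2=K_X^2$, and $X=X_{\min}$.
\end{proof}

\subsection{The quotient by the involution}

\begin{corollary}\label{cor:main}
$X$ is a simply connected numerical Campedelli surface, $\sigma$ is an involution of $X$ with four fixed points, and the minimal resolution $S$ of $Y=X/\sigma$ is a simply connected numerical Godeaux surface.
\end{corollary}

\begin{proof}
The first assertion is Propositions~\ref{prop:pi1} and~\ref{prop:invariants}. The fixed locus of $\sigma$ in $\mathcal{X}$ is an analytic set, proper over $\Delta$, whose fiber over $0$ is finite. So $\sigma$ has a finite number $n$ of fixed points on $X$. As $p_g=q=0$, the holomorphic Lefschetz formula reads $n/4=1$.

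Thus the singularities of $Y$ are four nodes, and both $K_X$ and $K_S$ are pull-backs of $K_Y$. Hence $K_S$ is nef with $K_S^2=K_X^2/2=1$, so $S$ is minimal and of general type. Also $p_g(S)\le p_g(X)=0$.

The quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected \cite{Armstrong}. So $\pi_1(Y)=1$. Resolving a node replaces a cone by a simply connected neighborhood of a rational curve with the same connected boundary. Hence $\pi_1(S)=1$ by van Kampen's theorem.
\end{proof}

\section{The obstruction space to local-to-global deformations}
\label{sec:obstruction}

It remains to prove Theorem~\ref{thm:vanishing}. We first treat the two components separately. Since $L_i|_C=K_C$, restriction of forms to $C$ defines a map
\[
\rho_i\colon H^0(V_i,\Omega^1_{V_i}(L_i))\to H^0(C,2K_C).
\]

\begin{lemma}\label{lem:forms}
For $i=1,2$ we have $H^0(\TT_{V_i}(-C))=0$. The map $\rho_i$ is injective, and every element of its image has the form $\omega_i\eta$ with $\eta\in H^0(K_C)$ and $\langle\eta,\omega_i\rangle=0$.
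\end{lemma}

\begin{proof}
We drop the index $i$. The form $\omega$ is the restriction of a $1$-form $\theta$ on $V$ pulled back from $E$. The zero scheme $\Sigma$ of $\theta$ is the set of nodes of the singular fibers, and we have the Koszul sequence
\begin{equation}\label{eq:koszul}
0\to\OO_V\xrightarrow{\ \theta\ }\Omega^1_V\xrightarrow{\ \wedge\theta\ }\mathcal{I}_\Sigma(K_V)\to0 .
\end{equation}
Twist it by $-L$. The middle term becomes $\TT_V(-C)$, and the outer terms $\OO_V(-L)$ and $\mathcal{I}_\Sigma(-C)$ have no nonzero sections. This proves the first assertion.

Next, $H^0(\mathcal{I}_\Sigma(2K_V+C))=0$. On $V_2$ this holds because $2K_V+C$ has negative degree on the fibers. On $V_1$ an effective divisor numerically equivalent to $2K_V+C\equiv F$ is a single fiber, so it cannot contain both points of $\Sigma$.

Twisting \eqref{eq:koszul} by $L$, we conclude that every section of $\Omega^1_V(L)$ is $\theta\otimes\xi$, where $\xi\in H^0(K_V+C)$ is a $2$-form with at most a simple pole along $C$. Its image under $\rho$ is $\omega\eta$, where $\eta$ is the residue of $\xi$. If $\eta=0$ then $\xi=0$, because $p_g(V)=0$. Finally, Stokes' theorem for the closed form $\xi\wedge\overline{\theta}$ on the complement of a shrinking tube around $C$ gives $\int_C\eta\wedge\overline{\omega}=0$.
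\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
A local vector field on $X_0$ is a pair of vector fields on $V_1$ and $V_2$ which are tangent to $C$ and agree on $C$. So there is an exact sequence
\[
0\to\TT_{V_1}(-C)\oplus\TT_{V_2}(-C)\to\TT_{X_0}\to\TT_C\to0 .
\]
Since $H^0(\TT_C)=0$, Lemma~\ref{lem:forms} gives $H^0(\TT_{X_0})=0$.

The space $H^2(\TT_{X_0})$ is the cokernel of the connecting map, whose components are
\[
H^1(\TT_C)\to H^1(\TT_{V_i}|_C)\to H^2(\TT_{V_i}(-C)).
\]
These are Serre dual to the maps $\rho_i$, so we must show that $\rho_1+\rho_2$ is injective on the direct sum. By Lemma~\ref{lem:forms} it suffices to show that a relation $\omega_1\eta_1+\omega_2\eta_2=0$ with $\langle\eta_i,\omega_i\rangle=0$ forces $\eta_1=\eta_2=0$.

Each $\eta_i$ is $dx/y$ times a polynomial of degree at most one, and $x-3$ and $x-b$ are coprime. So $\eta_1=c\,\omega_2$ and $\eta_2=-c\,\omega_1$ for a constant $c$. Then $c\langle\omega_2,\omega_1\rangle=0$, and $c=0$ by Lemma~\ref{lem:gram}.
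\end{proof}

\section{Another example}

We end with a variant that is not needed for the theorem. Replace $b$ by $-b$ in the definition of $\tau$. The off-diagonal entries of \eqref{eq:gram} are still nonzero, but now $\det G=(72-9)\nu^2$, so $\Lambda$ has index $7$ in $\Lambda_1\times\Lambda_2$. Both maps in \eqref{eq:pushout} are still surjective, since $f_1$ is unchanged and $f_2$ is a ramified double cover. The pushout is therefore isomorphic to $(\Lambda_1\times\Lambda_2)/\Lambda$.

The same arguments then give a numerical Campedelli surface $X$ with $\pi_1(X)=\ZZ/7\ZZ$, an involution with four fixed points, and a numerical Godeaux surface $S$. As $\sigma$ has a fixed point, $\pi_1(S)$ is a quotient of $\pi_1(X)$. The torsion group of a numerical Godeaux surface has order at most $5$ \cite{Miyaoka}, so $S$ is again simply connected.

\end{document}
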